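# A short solution of the asymptotic Plateau problem for $k$-surfaces in hyperbolic space.

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of Smith's existence and uniqueness theorem for $k$-surfaces in $\mathbb{H}^3$ with prescribed asymptotic Gauss map. The problem is written as one equation for a conformal metric over a disk or the plane, which we solve using the maximum principle, two classical inequalities for univalent functions and interior elliptic estimates.

## 1 - Overview.

**1.1 - The asymptotic Plateau problem.** Let $e:S\to\mathbb{H}^3$ be a smooth immersion of an oriented surface, with positively oriented unit normal $N$ and fundamental forms
$$\mathrm{I}:=\langle de,de\rangle,\qquad \mathrm{II}:=\langle \nabla N,de\rangle,\qquad \mathrm{III}:=\langle\nabla N,\nabla N\rangle.\tag{1.1}$$
It is called a **$k$-surface** if $\mathrm{II}$ is positive-definite, $\mathrm{I}+\mathrm{III}$ is complete, and the shape operator has constant determinant $k$. Its **asymptotic Gauss map** $\phi_e:S\to\partial_\infty\mathbb{H}^3=\hat{\mathbb{C}}$ sends $x$ to the end point of the geodesic ray with initial velocity $N(x)$. Labourie's asymptotic Plateau problem [11] asks for a $k$-surface with given asymptotic Gauss map.

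**Definition 1.1.1**

*A **developed Möbius surface** $(S,\phi)$ is a surface $S$ together with a local diffeomorphism $\phi:S\to\hat{\mathbb{C}}$, through which we pull back the orientation and the complex structure. When $S$ is connected, we call it **exceptional** if its universal cover is one of $(\hat{\mathbb{C}},z)$, $(\mathbb{C},z)$ and $(\mathbb{C},\mathrm{Exp}(z))$, up to a diffeomorphism of the source and a Möbius map of the target.*

The purpose of this paper is to give a simpler proof of the following result, which is Theorem 1.2.6 of Smith's paper [16].

**Theorem 1.1.2, Existence and uniqueness**

*Let $0<k<1$ and let $(S,\phi)$ be a connected developed Möbius surface which is not exceptional. There is exactly one $k$-surface $e:S\to\mathbb{H}^3$ such that $\phi_e=\phi$.*

The same argument also gives two convergence statements.

**Theorem 1.1.3, Convergence**

*Let $k$, $(S,\phi)$ and $e$ be as in Theorem 1.1.2. A sequence $(e_m)$ of $k$-surfaces converges to $e$ in $C^\infty_{\mathrm{loc}}$ in each of the following cases.*

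*(1) The domains $\Omega_m$ of the $e_m$ are increasing open sets with union $S$, and $\phi_{e_m}=\phi|_{\Omega_m}$.*

*(2) $S$ is the unit disk or $\mathbb{C}$, the maps $\phi_{e_m},\phi:S\to\hat{\mathbb{C}}$ are holomorphic, and $\phi_{e_m}\to\phi$ locally uniformly.*

**Remark 1.1.1.** Both theorems are proven in Section 4.3. Item (1) is the monotone convergence theorem (Theorem 1.2.5) of [16]. Item (2) is due to Smith [15] for the disk. For the plane, it gives the continuous dependence left open in Remark 1.3.1 of [16].

**1.2 - Earlier work.** Labourie [11] proved uniqueness, as well as existence over relatively compact subdomains of $S$, and Smith [15] treated surfaces of hyperbolic conformal type. The proof of the general case in [16] takes a limit of Labourie's solutions. To control this limit, it develops the theory of hyperbolic ends and of the Kulkarni–Pinkall metric [9], and it applies Labourie's compactness theorem and dichotomy [10], which rest on pseudo-holomorphic curves. Smith later simplified the proofs of these last two results in [18]. In [17], he extended Theorem 1.1.2 to pinched Cartan–Hadamard manifolds, using ends, the compactness theory, and his theory of non-linear Plateau problems.

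The proof given here uses none of these constructions, and it assumes no existence or compactness theorem for $k$-surfaces or for any non-linear equation. The analytic results that it quotes are textbook ones, and are stated in Appendix A. It is specific to $\mathbb{H}^3$, and does not recover the generalisation in [17].

**1.3 - The argument and its sources.** In Chapter 2, we replace the surface by the conformal metric $g:=\mathrm{I}+2\mathrm{II}+\mathrm{III}$. If $g=\rho^{-2}|dz|^2$ in a uniformising coordinate, the problem becomes
$$\mathrm{Det}(c-B)=c^2-1,\qquad B=\rho^2Q-2\rho D^2\rho+|D\rho|^2,\qquad c:=\frac{1+k}{1-k},\tag{1.2}$$
where the matrix $Q$ represents the Schwarzian derivative $q$ of $\phi$. Strict convexity becomes $\|B\|<1$. In Chapter 3, we prove three facts about complete solutions.

(1) A Schwarz lemma gives uniqueness and a lower bound for $\rho$.

(2) The maximum principle, applied to the curvature of $g$, gives $\|B\|\leq1$ and identifies the case of equality. This inequality also serves as the second order estimate.

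(3) The inequalities of Bieberbach and Kraus, applied to a branch of $\phi^{-1}$, give $|D\rho|\leq4$ and $\rho^2|q|\leq6$.

The third fact is the main source of simplification. It prevents a sequence of solutions from collapsing and shows that the limit is complete, for the disk and the plane alike. In Chapter 4, we obtain existence by deforming $q$ from zero. Since all the metrics along the deformation are complete, no boundary estimate is needed.

The correspondence between surfaces and conformal metrics is due to Epstein [5], and the formulae of Chapter 2 are known (see [2], [6] and [8]). Quinn [14] combined it with the implicit function theorem to construct $k$-surfaces near infinity in quasi-Fuchsian manifolds, which is the closest precedent for our method. Fact (1) follows the pattern of the Ahlfors–Yau Schwarz lemma ([1] and [21]), and Omori's principle is already used for uniqueness in [17]. Fact (2) rests on a Simons-type identity of the kind used by Cheng–Yau [3], and it replaces Labourie's dichotomy. The round disk used in (3) is an analytic counterpart of the disks and half-spaces of [9] and [16]. Finally, the overall scheme resembles the work of Wan [19] and Wan–Au [20] on constant mean curvature surfaces in Minkowski space.

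## 2 - Conformal metrics.

**2.1 - The shape operator at infinity.** Throughout, $k\in]0,1[$ is fixed and $c>1$ is as in (1.2). Scalars are identified with multiples of the identity, hessians are viewed as endomorphisms, and $\|B\|$ is the pointwise operator norm. The symbols $D$, $D^2$ and $\Delta$ denote euclidean derivatives. Metrics are smooth, and completeness is understood componentwise.

We view $\mathbb{H}^3$ as the future unit hyperboloid in $\mathbb{R}^{3,1}$ and $\partial_\infty\mathbb{H}^3$ as the set of future null rays. The point $\zeta\in\mathbb{C}$ corresponds to the ray through
$$\xi_0(\zeta):=\Big(\mathrm{Re}\,\zeta,\ \mathrm{Im}\,\zeta,\ \tfrac12(|\zeta|^2-1),\ \tfrac12(|\zeta|^2+1)\Big).\tag{2.1}$$
Let $(S,\phi)$ be a developed Möbius surface. A **lift** of $\phi$ is a smooth map $\xi:S\to\mathbb{R}^{3,1}$ such that $\xi(x)$ generates the ray $\phi(x)$ for all $x$. Since $\langle d\xi_0,d\xi_0\rangle=|d\zeta|^2$, and since multiplying $\xi$ by a positive function $\lambda$ multiplies $\langle d\xi,d\xi\rangle$ by $\lambda^2$, every conformal metric $g$ equals $\langle d\xi,d\xi\rangle$ for exactly one lift $\xi$.

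The normal planes of the spacelike immersion $\xi$ are lorentzian and contain $\xi$. There is therefore a unique map $\eta:S\to\mathbb{R}^{3,1}$ such that
$$\langle\eta,\eta\rangle=0,\qquad\langle\eta,\xi\rangle=-2,\qquad\langle\eta,d\xi\rangle=0.\tag{2.2}$$
Differentiating these relations shows that $d\eta$ is orthogonal to $\xi$ and $\eta$ and that $\langle d\eta,d\xi\rangle$ is symmetric. Hence
$$d\eta=d\xi\circ B_g\tag{2.3}$$
for a field $B_g$ of $g$-symmetric endomorphisms of $TS$, called the **shape operator at infinity** of $g$. Since Möbius maps are induced by linear isometries of $\mathbb{R}^{3,1}$, $B_g$ does not change when $\phi$ is composed with a Möbius map.

**Lemma 2.1.1**

*(1) For every smooth positive function $w$,*
$$B_{w^{-2}g}=w^2B_g-2w\,\mathrm{Hess}_g(w)+|\nabla w|_g^2.\tag{2.4}$$

*(2) If $g=w^{-2}|d\zeta|^2$ in the local coordinate $\zeta:=\phi$, and if $K$ is the curvature of $g$, then*
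$$B_g=|Dw|^2-2wD^2w,\qquad\mathrm{Tr}(B_g)=-2K.\tag{2.5}$$

*(3) Let $z$ be any holomorphic coordinate, let $q:=(\phi''/\phi')'-\frac12(\phi''/\phi')^2$ be the Schwarzian derivative of $\phi$, and let $Q$ be the symmetric matrix of the form $-2\mathrm{Re}(q\,dz^2)$, whose eigenvalues are $\pm2|q|$. If $g=\rho^{-2}|dz|^2$, then*
$$B_g=\rho^2Q-2\rho D^2\rho+|D\rho|^2.\tag{2.6}$$

**Proof:** The maps associated to $w^{-2}g$ are
$$\xi'=w^{-1}\xi,\qquad\eta'=w\eta-2\,d\xi(\nabla w)+w^{-1}|\nabla w|_g^2\,\xi,\tag{2.7}$$
as is checked by substitution in (2.2). Taking the component of $d\eta'=d\xi'\circ B_{w^{-2}g}$ tangent to the immersion $\xi$ gives (2.4).

For the metric $|d\zeta|^2$, the map $\eta=(0,0,2,2)$ is constant, so that $B$ vanishes. Now (2.5) follows from (2.4) and the formula $K=w\Delta w-|Dw|^2$.

Finally, let $u:=\log|\phi'|$. Applying (2.4) to $|d\phi|^2=\mathrm{Exp}(2u)|dz|^2$ gives
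$$B_{|dz|^2}=2\,Du\otimes Du-|Du|^2-2D^2u.$$
With $\psi:=\phi''/\phi'$, we have $du=\mathrm{Re}(\psi\,dz)$, so that this is the matrix of $\mathrm{Re}((\psi^2-2\psi')dz^2)$, namely $Q$. The identity extends across the poles of $\phi$ by continuity, and (2.6) follows from (2.4). $\square$

Given $x\in S$, we can compose $\phi$ with a Möbius map so that, in (2.5),
$$\zeta(x)=0,\qquad w(0)=1,\qquad Dw(0)=0,\qquad D^2w(0)\text{ is diagonal}.\tag{2.8}$$
Indeed, once $\phi(x)=0$, replacing $\phi$ by $a\phi/(1-b\phi)$ multiplies $w$ by $|a|/|1-b\phi|^2$, and it suffices to choose $|a|$, $b$ and the argument of $a$ in turn. We then say that $\phi$ is **adapted** to $g$ at $x$.

**2.2 - $k$-metrics.** It is convenient to work with a closed version of the convexity condition.

**Definition 2.2.1**

*A **$k$-metric** over $(S,\phi)$ is a complete conformal metric $g$ such that*
$$\|B_g\|\leq1,\qquad\mathrm{Det}(c-B_g)=c^2-1.\tag{2.9}$$
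*It is **non-degenerate** if $\|B_g\|<1$ at every point.*

**Lemma 2.2.2**

*The formula $e:=(\xi+\eta)/2$ defines a bijection from the non-degenerate $k$-metrics over $(S,\phi)$ to the $k$-surfaces with asymptotic Gauss map $\phi$.*

**Proof:** Let $g$ be a conformal metric and denote $B:=B_g$, $e:=(\xi+\eta)/2$ and $N:=(\xi-\eta)/2$. By (2.2), $e$ takes values in $\mathbb{H}^3$ and $N$ is a unit normal field along it. The geodesic $\cosh(t)e+\sinh(t)N$ ends at the ray through $e+N=\xi$, that is, at $\phi$. Conversely, if $e$ is an immersion with $\phi_e=\phi$, then $\xi:=e+N$ is a lift and $\eta:=e-N$ satisfies (2.2), so that $(e,N)$ arises in this way from a unique metric.

By (2.3), $2de=d\xi\circ(1+B)$ and $2dN=d\xi\circ(1-B)$. Hence
$$\mathrm{II}=\tfrac14\,g((1-B^2)\cdot,\cdot),\qquad\mathrm{I}+\mathrm{III}=\tfrac12\,g((1+B^2)\cdot,\cdot).$$
Thus $e$ is an immersion with $\mathrm{II}>0$ if and only if $\|B\|<1$. Suppose that this holds. Since $\mathrm{Det}(1+B)>0$, the orientation defined by $N$ is the one pulled back by $\phi$. Since $g/2\leq\mathrm{I}+\mathrm{III}\leq g$, one of these metrics is complete if and only if the other is. Finally, the shape operator has determinant $\mathrm{Det}(1-B)/\mathrm{Det}(1+B)$. This equals $k=(c-1)/(c+1)$ if and only if $1+\mathrm{Det}(B)=c\,\mathrm{Tr}(B)$, which is the equation in (2.9). $\square$

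## 3 - A priori estimates.

**3.1 - A Schwarz lemma.** By (2.5), a metric with bounded $B_g$ has bounded curvature. When it is complete, Omori's maximum principle (Theorem A.1.1) therefore applies to it.

**Lemma 3.1.1, Comparison**

*Let $g$ and $g'$ be conformal metrics over $(S,\phi)$. Suppose that $g$ is complete, that $\|B_g\|\leq1$, and that*
$$\mathrm{Det}(c-B_{g'})\leq c^2-1\leq\mathrm{Det}(c-B_g).\tag{3.1}$$
*Then $g'\leq g$. In particular, $(S,\phi)$ carries at most one $k$-metric.*

**Proof:** We may suppose that $S$ is connected. Write $g'=w^{-2}g$ with $w>0$, and suppose that $\mu:=\inf w<1$. Omori's principle, applied to $-w$, gives a sequence of points along which $w\to\mu$, $|\nabla w|_g\to0$ and $\mathrm{Hess}_g(w)\geq-o(1)$. Along this sequence, by (2.4),
$$c-B_{g'}\geq\mu^2(c-B_g)+(1-\mu^2)c-o(1).$$
The eigenvalues of $c-B_g$ lie in $[c-1,c+1]$. Since $\mathrm{Det}^{1/2}$ is increasing and concave over positive-definite $2\times2$ matrices, we obtain in the limit
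$$\sqrt{c^2-1}\geq\mu^2\sqrt{c^2-1}+(1-\mu^2)c,$$
which is false. $\square$

**3.2 - The sign of the curvature.** When $P:=c-B_g$ is positive-definite, we define the elliptic operator
$$Lv:=\mathrm{Tr}\big(P^{-1}\mathrm{Hess}_g(v)\big).\tag{3.2}$$

**Lemma 3.2.1, Dichotomy**

*Let $S$ be connected and let $g$ be a complete conformal metric such that $B:=B_g$ is bounded, $P>0$ and $\mathrm{Det}(P)=c^2-1$. Then $g$ is a $k$-metric. Furthermore, either $g$ is non-degenerate, or $g$ is flat and $B^2=1$ everywhere.*

**Proof:** Since $\mathrm{Tr}(P)=2(c+K)$, the Cayley–Hamilton theorem gives
$$B^2-1=2KP.\tag{3.3}$$
It thus suffices to show that either $K<0$ everywhere or $K$ vanishes identically. Let $p_1$ and $p_2$ be the eigenvalues of $P$. We claim that
$$LK\geq hK,\qquad\text{where}\qquad h:=\frac{(p_1-p_2)^2}{2p_1p_2}=\frac{2(1+2cK+K^2)}{c^2-1}.\tag{3.4}$$

To check this at a point, suppose that $\phi$ is adapted there and write $D^2w(0)=\mathrm{Diag}(\lambda_1,\lambda_2)$. In the coordinate $\zeta$, we have $K=w\Delta w-|Dw|^2$ and $P=c-|Dw|^2+2wD^2w$. At the origin, the Christoffel symbols of $g$ vanish, $K=\lambda_1+\lambda_2$, $p_i=c+2\lambda_i$, and
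$$\begin{aligned}
2\,\partial_i^2K&=2K\lambda_i+2\,\partial_i^2\Delta w-4\lambda_i^2,\\
\Delta P_{ii}&=2K\lambda_i+2\,\partial_i^2\Delta w-2(\lambda_1^2+\lambda_2^2).
\end{aligned}$$
The first line minus the second equals $K(p_2-p_1)$ for $i=1$ and $K(p_1-p_2)$ for $i=2$. Dividing by $p_i$ and summing, we obtain
$$2LK=\mathrm{Tr}(P^{-1}\Delta P)+2hK.$$
Since $\log\mathrm{Det}(P)$ is constant,
$$\mathrm{Tr}(P^{-1}\Delta P)=\sum_j\mathrm{Tr}\big((P^{-1}\partial_jP)^2\big).$$
This is non-negative, because $P^{-1}\partial_jP$ is conjugate to a symmetric matrix, and (3.4) follows.

If $\sup K>0$, then along an Omori sequence for $K$, the function $hK$ tends to a positive limit whilst $\limsup LK\leq0$, since $P^{-1}$ is bounded. This contradicts (3.4). Thus $K\leq0$. As $h\geq0$, the strong maximum principle now shows that $K$ vanishes either nowhere or everywhere. $\square$

**3.3 - The Lipschitz estimate.** We now use the fact that an inverse branch of $\phi$ is univalent.

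**Lemma 3.3.1**

*Let $\Omega\subseteq\mathbb{C}$ be open and let $\phi:\Omega\to\hat{\mathbb{C}}$ be a holomorphic local diffeomorphism with Schwarzian derivative $q$. If $g=\rho^{-2}|dz|^2$ is complete and $\|B_g\|\leq1$, then*
$$|D\rho|\leq4,\qquad\rho^2|q|\leq6,\qquad\rho\leq4\,\mathrm{dist}(\cdot,\partial\Omega),\tag{3.5}$$
*where the last inequality is vacuous if $\Omega=\mathbb{C}$.*

**Proof:** Fix $a\in\Omega$. Since neither $q$ nor $B_g$ changes when $\phi$ is composed with a Möbius map, we may suppose that $\phi$ is adapted at $a$. Denote $\mathbb{D}_r:=\{|\zeta|<r\}$, and let $r\in]0,1]$ be the largest radius for which there is a holomorphic map $f:\mathbb{D}_r\to\Omega$ with $f(0)=a$ and $\phi\circ f=\mathrm{Id}$.

We first show that $r=1$. Write $f^*g=w^{-2}|d\zeta|^2$. By (2.5),
$$D^2(w^2)\geq2wD^2w=|Dw|^2-B_g\geq-1.$$
By (2.8), it follows that $w^2\geq1-|\zeta|^2/2\geq1/2$. Thus $f$ is a Lipschitz map into the complete space $(\Omega,g)$, and it extends continuously to $\overline{\mathbb{D}}_r$. The local inverses of $\phi$ at the points of $f(\partial\mathbb{D}_r)$ then extend $f$ to a larger disk. Hence $r=1$.

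Since $f$ is injective, Theorem A.1.2 shows that $|f''(0)|\leq4|f'(0)|$ and that its Schwarzian derivative $q_f$ satisfies $|q_f(0)|\leq6$. Now $\rho\circ f=w|f'|$, so that, by (2.8),
$$\rho(a)=|f'(0)|,\qquad|D\rho(a)|\,|f'(0)|=|f''(0)|.$$
The chain rule for the Schwarzian derivative of $\phi\circ f=\mathrm{Id}$ gives $q(a)f'(0)^2=-q_f(0)$. The first two inequalities follow.

Finally, let $b$ be a point of $\partial\Omega$ closest to $a$. If $\rho(a)>4|a-b|$, then $\rho$ is bounded away from zero along the segment $[a,b[$. This segment then has finite length for $g$, contradicting completeness. $\square$

## 4 - Existence.

**4.1 - Convergence.** For $0<R\leq\infty$, let $\mathbb{D}_R:=\{|z|<R\}$, so that $\mathbb{D}_\infty=\mathbb{C}$. Every holomorphic function $q$ over $\mathbb{D}_R$ is the Schwarzian derivative of a holomorphic local diffeomorphism $\phi:\mathbb{D}_R\to\hat{\mathbb{C}}$, unique up to Möbius maps (see [12]). We may therefore speak of **$k$-metrics for $q$** over open subsets of $\mathbb{D}_R$, and Lemma 3.3.1 applies to them.

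**Lemma 4.1.1**

*Let $q$ be holomorphic over an open set $U\subseteq\mathbb{C}$ and let $\rho>0$ be a smooth function such that the matrix $B$ given by (2.6) satisfies (2.9). If $|\log\rho|$, $|D\rho|$ and $|q|$ are bounded by $C$, then over any compact set $Y\subseteq U$, the derivatives of $\rho$ of order $j$ are bounded in terms of $c$, $C$, $j$, $Y$ and $U$.*

**Proof:** By (2.6) and the inequality $\|B\|\leq1$, $D^2\rho$ is bounded. The derivatives of $Q$ are locally bounded by Cauchy's estimates. Differentiating the equation $\mathrm{Det}(P)=c^2-1$ gives
$$2\rho\,\mathrm{Tr}\big(P^{-1}D^2\partial_i\rho\big)=\mathrm{Tr}\Big(P^{-1}\big(\partial_i(\rho^2Q)-2(\partial_i\rho)D^2\rho+\partial_i|D\rho|^2\big)\Big).$$
We view this as a linear equation for $\partial_i\rho$. It is uniformly elliptic, since $c-1\leq P\leq c+1$, and its coefficients and right-hand side involve at most two derivatives of $\rho$. Item (1) of Theorem A.1.3 therefore bounds $\rho$ locally in $C^{2,\gamma}$ for some $\gamma>0$. The Schauder estimates then bound all higher derivatives by induction. $\square$

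Our barriers will be multiples of Poincaré metrics. For $\epsilon>0$, the metric $\sigma^{-2}|dz|^2$, where $\sigma:=\epsilon(r^2-|z-a|^2)$, is complete over the disk $\{|z-a|<r\}$, and (2.6) gives
$$B_{\sigma^{-2}|dz|^2}=4\epsilon^2r^2+\sigma^2Q.\tag{4.1}$$

**Lemma 4.1.2**

*Let $(q_m)$ be holomorphic functions over $\mathbb{D}_R$ converging locally uniformly to $q$, where $q\not\equiv0$ if $R=\infty$. Let $(\Omega_m)$ be increasing open sets with union $\mathbb{D}_R$, and let $\rho_m^{-2}|dz|^2$ be a $k$-metric for $q_m$ over $\Omega_m$. These metrics converge in $C^\infty_{\mathrm{loc}}$ to a $k$-metric for $q$ over $\mathbb{D}_R$.*

**Proof:** By Lemma 3.3.1, $|D\rho_m|\leq4$. If $R<\infty$, the same lemma gives
$$\rho_m(z)\leq4(R-|z|).\tag{4.2}$$
If $R=\infty$, choose $z_0$ such that $q(z_0)\neq0$. Since $\rho_m(z_0)^2|q_m(z_0)|\leq6$, there is a constant $C$ such that, over any given disk about $z_0$, and for all large $m$,
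$$\rho_m(z)\leq C+4|z-z_0|.\tag{4.3}$$

For the lower bound, fix a relatively compact disk in $\mathbb{D}_R$. It lies in $\Omega_m$ for large $m$, and the $q_m$ are uniformly bounded over it. For some $\epsilon>0$ independent of $m$, the operator (4.1), computed for $q_m$, therefore has norm at most $c-\sqrt{c^2-1}<1$. Lemma 3.1.1, applied over this disk, then gives $\rho_m\geq\sigma$.

By Lemma 4.1.1, every subsequence of $(\rho_m)$ has a further subsequence converging in $C^\infty_{\mathrm{loc}}$ to a positive function $\rho$. The metric $\rho^{-2}|dz|^2$ satisfies (2.9), and it is complete by (4.2) or (4.3). It is thus a $k$-metric for $q$. As there is at most one such metric, the whole sequence converges. $\square$

**4.2 - The continuity method.** We first solve the problem for bounded data over a bounded disk.

**Lemma 4.2.1**

*If $R<\infty$, then every bounded holomorphic function $q$ over $\mathbb{D}_R$ has a $k$-metric over $\mathbb{D}_R$.*

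**Proof:** Let $T$ be the set of those $t\in[0,1]$ for which $tq$ has a $k$-metric. Taking $a=0$, $r=R$ and $4\epsilon^2R^2=c-\sqrt{c^2-1}$ in (4.1) shows that $0\in T$. By Lemma 4.1.2, $T$ is closed. It remains to show that it is open. Let $g=\rho^{-2}|dz|^2$ be a $k$-metric for $tq$, and let $B$, $P$ and $L$ be its operators.

We begin by defining the function spaces. By (3.5), for every $a\in\mathbb{D}_R$, the chart $\tau_a(\zeta):=a+\rho(a)\zeta$ maps $\mathbb{D}_{1/8}$ into $\mathbb{D}_R$, and
$$\tau_a^*g=\rho_a^{-2}|d\zeta|^2,\qquad\rho_a:=\frac{\rho\circ\tau_a}{\rho(a)}\in\Big[\frac12,\frac32\Big],\qquad|D\rho_a|\leq4.\tag{4.4}$$
In this chart, the Schwarzian derivative is $tq_a$, where $q_a:=\rho(a)^2\,q\circ\tau_a$ is bounded by $16R^2\sup|q|$. By Cauchy's estimates and Lemma 4.1.1, all derivatives of $q_a$ and $\rho_a$ are bounded over compact subsets of $\mathbb{D}_{1/8}$, uniformly in $a$. Fix $\alpha\in]0,1[$ and, for $j\in\{0,2\}$, let $X^j$ be the Banach space of functions over $\mathbb{D}_R$ for which
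$$\|v\|_j:=\sup_a\|v\circ\tau_a\|_{C^{j,\alpha}(\mathbb{D}_{1/16})}<\infty.$$
By (4.4), replacing $1/16$ by any other radius less than $1/8$ gives an equivalent norm.

Let $Q$ be the matrix associated to $q$. By (2.4) and (2.6), the shape operator at infinity of $w^{-2}g$ for the Schwarzian derivative $sq$ is
$$B(w,s):=w^2\big(B+(s-t)\rho^2Q\big)-2w\,\mathrm{Hess}_g(w)+|\nabla w|_g^2.$$
By the preceding bounds, $\Phi(w,s):=\mathrm{Det}(c-B(w,s))$ is a continuous polynomial map from $X^2\times\mathbb{R}$ to $X^0$. Its derivative with respect to $w$ at $(1,t)$ is $2(c^2-1)(L-\beta)$, where
$$\beta:=\mathrm{Tr}(P^{-1}B)=c\,\mathrm{Tr}(P^{-1})-2\geq\frac{2c}{\sqrt{c^2-1}}-2=:\beta_0>0.\tag{4.5}$$

We claim that $L-\beta:X^2\to X^0$ is invertible. If $Lv=\beta v$, then Omori's principle applied to $\pm v$ gives $v=0$. Now let $f\in X^0$. For $r<R$, let $v_r$ solve the linear equation $(L-\beta)v_r=f$ over $\mathbb{D}_r$ with zero boundary values. By the maximum principle, $|v_r|\leq\sup|f|/\beta_0$. By the interior Schauder estimates, a subsequence converges as $r\to R$ to a bounded solution $v\in C^{2,\alpha}_{\mathrm{loc}}(\mathbb{D}_R)$. The same estimates, applied in the charts $\tau_a$, show that $v\in X^2$. This proves the claim.

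By the implicit function theorem, for $s$ close to $t$, there is a function $w_s$ close to $1$ in $X^2$ such that $\Phi(w_s,s)=c^2-1$. The metric $w_s^{-2}g$ is complete. The operator $B(w_s,s)$ is uniformly close to $B$, so that it is bounded and $c-B(w_s,s)>0$. In particular, the equation is elliptic at $w_s$, and $w_s$ is smooth. By Lemma 3.2.1, $w_s^{-2}g$ is a $k$-metric for $sq$. Thus $T$ is open, and $1\in T$. $\square$

**4.3 - Existence and uniqueness.** The general case now follows by exhaustion.

**Theorem 4.3.1**

*Let $q$ be holomorphic over $\mathbb{D}_R$, and non-constant if $R=\infty$. Then $q$ has a non-degenerate $k$-metric over $\mathbb{D}_R$.*

**Proof:** By Lemma 4.2.1, $q$ has a $k$-metric over $\mathbb{D}_r$ for every $r<R$. By Lemma 4.1.2, it has a $k$-metric $g=\rho^{-2}|dz|^2$ over $\mathbb{D}_R$.

Suppose that $g$ is degenerate. By Lemma 3.2.1, it is flat and $B_g^2=1$. Being complete and simply connected, $(\mathbb{D}_R,g)$ then admits a holomorphic isometry onto the euclidean plane. Hence $R=\infty$, this isometry is affine, and $\rho$ is constant. By (2.6), $4\rho^4|q|^2=1$, so that $q$ is constant, contrary to hypothesis. $\square$

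**Proof of Theorem 1.1.2:** By Lemma 2.2.2, we must show that $(S,\phi)$ carries exactly one non-degenerate $k$-metric. Uniqueness is given by Lemma 3.1.1.

Let $(\tilde S,\tilde\phi)$ be the universal cover. By the uniformisation theorem, we may suppose that $\tilde S$ is $\hat{\mathbb{C}}$, $\mathbb{C}$ or $\mathbb{D}_1$ and that $\tilde\phi$ is holomorphic. If $\tilde S=\hat{\mathbb{C}}$, then $\tilde\phi$ is a covering map, and hence a Möbius map. If $\tilde S=\mathbb{C}$ and the Schwarzian derivative of $\tilde\phi$ is a constant $-a^2/2$, then, up to a Möbius map, $\tilde\phi$ is $z$ when $a=0$ and $\mathrm{Exp}(az)$ otherwise. All of these cases are exceptional.

In every other case, Theorem 4.3.1 gives a non-degenerate $k$-metric over $\tilde S$. Deck transformations preserve $\tilde\phi$ and so, by uniqueness, they preserve this metric. It therefore descends to a non-degenerate $k$-metric over $S$. $\square$

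**Proof of Theorem 1.1.3:** In case (1), we lift the metrics of the $e_m$ to the preimages of the $\Omega_m$ in $\tilde S$ and apply Lemma 4.1.2 with $q_m=q$. In case (2), the maps $\phi_{e_m}$ converge smoothly, as do their Schwarzian derivatives, and we apply the same lemma with $\Omega_m=S$. In both cases, the metrics converge in $C^\infty_{\mathrm{loc}}$ to the metric of $e$. The lifts $\xi_m$ therefore converge. By (2.2), so do the maps $\eta_m$, and hence so do the immersions $e_m=(\xi_m+\eta_m)/2$. $\square$

**Remark 4.3.1.** The same lemmas show that the exceptional problems have no solution. Over $\hat{\mathbb{C}}$, a non-degenerate $k$-metric would have negative curvature by (3.3), contradicting the Gauss–Bonnet theorem. Over $(\mathbb{C},z)$, Lemma 3.1.1 would bound it above by every positive multiple of $|dz|^2$. Over $(\mathbb{C},\mathrm{Exp}(z))$, the unique $k$-metric is $|dz|^2$, which is degenerate.

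## A - Classical results.

**A.1 - Statements.** Besides the uniformisation theorem and the implicit function theorem, we have used the following results.

**Theorem A.1.1, Omori's maximum principle** (see [13])

*Let $v$ be a $C^2$ function, bounded above, over a complete, connected riemannian manifold with sectional curvature bounded below. There is a sequence $(x_m)$ such that $v(x_m)\to\sup v$, $|\nabla v(x_m)|\to0$ and $\mathrm{Hess}(v)(x_m)\leq1/m$.*

**Theorem A.1.2, The inequalities of Bieberbach and Kraus** (see [4] and [12])

*If $f:\mathbb{D}_1\to\mathbb{C}$ is holomorphic and injective, then $|f''(0)|\leq4|f'(0)|$, and the Schwarzian derivative of $f$ at $0$ has modulus at most $6$.*

**Theorem A.1.3, Elliptic theory** (see [7])

*Let $Mv:=a^{ij}\partial_i\partial_jv+b^i\partial_iv-hv$ be a uniformly elliptic operator with bounded coefficients over a connected open set $U\subseteq\mathbb{R}^2$, where $h\geq0$. Let $U'$ be relatively compact in $U$.*

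*(1) (Theorem 12.4.) For $v\in C^2(U)$, we have $\|v\|_{C^{1,\gamma}(U')}\leq C(\sup|v|+\sup|a^{ij}\partial_i\partial_jv|)$, where $\gamma>0$ and $C$ depend only on the ellipticity constants, $U$ and $U'$.*

*(2) (Schauder estimates, Sections 6.1 and 6.4.) If the coefficients are bounded in $C^{j,\alpha}(U)$, then $\|v\|_{C^{j+2,\alpha}(U')}\leq C(\sup|v|+\|Mv\|_{C^{j,\alpha}(U)})$, where $C$ depends only on these bounds, the ellipticity constants, $j$, $\alpha$, $U$ and $U'$.*

*(3) (Theorem 6.14.) If $U$ is a disk, and if $f$ and the coefficients lie in $C^{0,\alpha}(\overline U)$, then $Mv=f$ has a solution in $C^{2,\alpha}(\overline U)$ vanishing over $\partial U$.*

*(4) (Strong maximum principle, Theorem 3.5.) If $Mv\geq0$ and $v$ attains a non-negative maximum in $U$, then $v$ is constant.*

*(5) (Lemma 17.16.) If $F$ is smooth, then every $C^{2,\alpha}$ solution of $F(z,v,Dv,D^2v)=0$ at which this equation is elliptic is smooth.*

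## B - Bibliography.

[1] Ahlfors L. V., An extension of Schwarz's lemma, *Trans. Amer. Math. Soc.*, **43**, (1938), 359–364

[2] Bridgeman M., Bromberg K., Epstein surfaces, W-volume, and the Osgood-Stowe differential, arXiv:2402.15065

[3] Cheng S. Y., Yau S. T., Hypersurfaces with constant scalar curvature, *Math. Ann.*, **225**, (1977), 195–204

[4] Duren P. L., *Univalent functions*, Springer-Verlag, (1983)

[5] Epstein C. L., Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space, preprint, (1984), arXiv:2401.12115

[6] Espinar J. M., Gálvez J. A., Mira P., Hypersurfaces in $\mathbb{H}^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems, *J. Eur. Math. Soc.*, **11**, (2009), 903–939

[7] Gilbarg D., Trudinger N. S., *Elliptic partial differential equations of second order*, second edition, Springer-Verlag, (1983)

[8] Krasnov K., Schlenker J. M., On the renormalized volume of hyperbolic 3-manifolds, *Comm. Math. Phys.*, **279**, (2008), 637–668

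[9] Kulkarni R. S., Pinkall U., A canonical metric for Möbius structures and its applications, *Math. Z.*, **216**, (1994), 89–129

[10] Labourie F., Problèmes de Monge-Ampère, courbes holomorphes et laminations, *Geom. Funct. Anal.*, **7**, (1997), 496–534

[11] Labourie F., Un lemme de Morse pour les surfaces convexes, *Invent. Math.*, **141**, (2000), 239–297

[12] Lehto O., *Univalent functions and Teichmüller spaces*, Springer-Verlag, (1987)

[13] Omori H., Isometric immersions of Riemannian manifolds, *J. Math. Soc. Japan*, **19**, (1967), 205–214

[14] Quinn K., Asymptotically Poincaré surfaces in quasi-Fuchsian manifolds, arXiv:1811.08828

[15] Smith G., Hyperbolic Plateau problems, *Geom. Dedicata*, **176**, 31–44, arXiv:math/0506231

[16] Smith G., Möbius structures, hyperbolic ends and $k$-surfaces in hyperbolic space, arXiv:2104.03181, (2021)

[17] Smith G., On the asymptotic Plateau problem in Cartan–Hadamard manifolds, arXiv:2107.14670

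[18] Smith G., Quaternions, Monge–Ampère structures and $k$-surfaces, arXiv:2210.02664

[19] Wan T. Y. H., Constant mean curvature surface, harmonic maps, and universal Teichmüller space, *J. Diff. Geom.*, **35**, (1992), 643–657

[20] Wan T. Y. H., Au T. K. K., Parabolic constant mean curvature spacelike surfaces, *Proc. Amer. Math. Soc.*, **120**, (1994), 559–564

[21] Yau S. T., A general Schwarz lemma for Kähler manifolds, *Amer. J. Math.*, **100**, (1978), 197–203
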